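\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb}
\nolinenumbers
\hideLIPIcs

\newcommand{\Win}{\mathsf{Win}}
\newcommand{\Offer}{\mathsf{Offer}}
\newcommand{\ZT}{\mathcal{Z}}
\newcommand{\bigO}{\mathcal{O}}

\title{Simpler Solutions of Obliging Games}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation~Formal languages and automata theory}
\keywords{Two-player games, obliging games, Emerson-Lei games, Zielonka trees}

\begin{document}
\maketitle

\begin{abstract}
In an obliging game, the system has to enforce a strong objective without ever
ruling out a weak one. Hausmann and Piterman have bounded the solution time and
the strategy sizes for such games with Emerson-Lei objectives by a chain of
reductions through witness games, certificate games and parity games. Here, we
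give a short, self-contained proof that never leaves the original arena. It rests
on one observation: the classical round-robin strategy for Muller games becomes
gracious if, once per round, the system offers a play that satisfies both
objectives. The argument also lowers the general runtime bound and makes the
memory bound independent of the arena.
\end{abstract}

\section{Intro}

Two-player games on graphs are the standard model for \emph{reactive
synthesis}~\cite{PnueliR89}: player $\exists$ stands for a system, player
$\forall$ for its environment, and a winning strategy is an implementation. A
system may, however, meet its specification merely by obstructing the
environment. \emph{Obliging games}~\cite{CHL10} exclude this. Player $\exists$
has to enforce a strong objective $\alpha_S$, and at every moment some
continuation of the play has to satisfy a weak objective $\alpha_W$. Strategies
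that achieve both are called \emph{graciously winning}. Such games are used, for
instance, in supervisory control~\cite{MS23}.

The original solution~\cite{CHL10} takes a product with a B\"uchi automaton for
$\alpha_W$, which can be exponentially large. Hausmann and Piterman~\cite{HP24}
avoid this product. Consider Emerson-Lei objectives with $d$ strong and $k$ weak
colors on an arena with $n$ nodes, and let $t$ be the cost of an emptiness check
for $\alpha_S\land\alpha_W$. Their main theorem solves the game in time
$\bigO((d!n)^5d!dt)$, and in time $\bigO(n^{\log(2d+1)}dt)$ if $\alpha_S$ is a
parity objective. They also show that memory $n(2d+k)m$ suffices, where $m$ is
the memory needed in standard games with objective $\alpha_S$.

Their proof, the only one we are aware of, passes to an infinite game on
witnessing plays, shrinks these plays to lassos (\emph{certificates}), and turns
the resulting game into a parity game using a tailored later-appearance record.
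This exponentially large game is solved implicitly, by computing attractors
through its acyclic parts~\cite{Hausmann24} inside a quasipolynomial algorithm
for nested fixpoints~\cite{HS21}.

The current work shows that all of these steps can be dispensed with:
\begin{itemize}
\item We show that the recursion of McNaughton~\cite{McNaughton93} and
Zielonka~\cite{Zielonka98} for $\alpha_S$ solves the obliging game once a single
test is added to it. This test is one emptiness check in the arena, and it is the
only place where $\alpha_W$ occurs.
\item We derive both runtime bounds from this recursion by a halving argument,
improving the first one to $\bigO(8^d d!\,n^3dt)$. The proof needs no auxiliary
arena, no determinacy theorem and no external game solver. The only result that it
cites is the Knaster-Tarski theorem.
\item By refining the strategy, we obtain the memory bound $(2d+k)m$. The
removal of the factor $n$ was conjectured in~\cite{HP24}.
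\end{itemize}

Most ingredients are borrowed. Round-robin strategies along Zielonka trees come
from~\cite{McNaughton93,Zielonka98,DJW97}, and the corresponding fixpoints for
Emerson-Lei games from~\cite{HLP24}. Letting $\exists$ propose moves that
$\forall$ may decline goes back to~\cite{CHL10}, and proposing entire plays
to~\cite{HP24}. Halving underlies succinct universal trees~\cite{JL17} and the
quasipolynomial versions of Zielonka's algorithm~\cite{Parys19,LPSW22}. Universal
trees have been carried over to standard Rabin games in~\cite{MST24}, and to
standard Streett and Emerson-Lei games in~\cite{HJP26}. Evaluating the unfolded
recursion as one system of equations follows~\cite{ANP21}. A recursive algorithm
in a related spirit, for sure and almost-sure parity objectives, is given
in~\cite{DG26}. What we add is the observation that one proposal per round is
enough (Lemma~\ref{lem:good}), which makes these tools apply directly to obliging
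games.\medskip

\emph{Structure.} Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:rec} establishes the recursion, and Section~\ref{sec:solve}
turns it into an algorithm. These sections contain the entire proof of the runtime
bounds. The appendix proves the memory bound and, for completeness, that the
auxiliary games of~\cite{HP24} have the same winners as the obliging game.

\section{Preliminaries}\label{sec:prelim}

\emph{Arenas, plays, strategies.} An \emph{arena} $A=(V,V_\exists,E)$ is a finite
directed graph in which every node has an outgoing \emph{move}. Player $\exists$
owns the nodes in $V_\exists$, and player $\forall$ those in
$V_\forall=V\setminus V_\exists$. A \emph{play} is a finite or infinite path. The
moves that it takes infinitely often are \emph{recurring}. A \emph{strategy}
$\sigma$ for $\exists$ selects a next move for each finite play ending in
$V_\exists$, and \emph{$\sigma$-plays} are the plays that obey these selections.
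The strategy has \emph{memory} $|M|$ if it can be implemented by an initial value
in $M$, an update function $M\times E\to M$ and a move function
$V_\exists\times M\to V$.\medskip

\noindent
\emph{Objectives and games.} An \emph{Emerson-Lei objective} over a set $C$ of
colors consists of a coloring $\gamma_C:E\to 2^C$ and a positive Boolean formula
$\varphi_C$ over atoms $\mathsf{Inf}~c$ and $\mathsf{Fin}~c$. A set of colors
satisfies $\mathsf{Inf}~c$ if it contains $c$, and $\mathsf{Fin}~c$ otherwise. An
infinite play satisfies the objective if the colors of its recurring moves satisfy
$\varphi_C$, so finite prefixes are irrelevant. In a \emph{parity objective} with
$d$ colors, each move has exactly one priority from $\{0,\ldots,d-1\}$, and the
largest recurring priority has to be even.

We fix an \emph{obliging game} $G=(A,\alpha_S,\alpha_W)$ with Emerson-Lei
objectives over color sets $S$ and $W$, and put $n=|V|$, $d=|S|\geq 1$ and
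$k=|W|$. A strategy $\sigma$ is \emph{graciously winning} at $v$ if all infinite
$\sigma$-plays from $v$ satisfy $\alpha_S$, and every finite $\sigma$-play from
$v$ extends to a $\sigma$-play that satisfies $\alpha_W$. To \emph{solve} $G$ is
to compute the nodes at which such a strategy exists.

\begin{example}\label{ex:og}
Let $v_1\in V_\exists$ and $v_2,v_3\in V_\forall$. There are self-loops at $v_1$
(color $\mathsf c$) and at $v_3$ (colors $\mathsf a,\mathsf c$), a move from $v_1$
to $v_2$ (color $\mathsf b$), and uncolored moves from $v_2$ to $v_1$ and to
$v_3$. Let $\alpha_W=\mathsf{Inf}~\mathsf a$. For
$\alpha_S=\mathsf{Inf}~\mathsf c$, player $\exists$ wins graciously everywhere by
alternating between the two moves at $v_1$. For
$\alpha_S=\mathsf{Fin}~\mathsf b$, player $\exists$ wins graciously only at $v_3$.
Indeed, at $v_1$ a gracious strategy eventually has to move to $v_2$, and
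$\forall$ can return every time. Yet at each node $\alpha_S$ can be enforced and
some play satisfies both objectives, so it does not suffice to check these two
properties separately.
\end{example}

\noindent
\emph{Emerson-Lei automata.} For $F\subseteq E$, the graph $(V,F)$ is an automaton
over a one-letter alphabet with acceptance condition $\alpha_S\land\alpha_W$. Its
non-empty states are the nodes at which some infinite play within $F$ starts that
satisfies both objectives. As in~\cite{HP24}, $t$ bounds the time of one emptiness
check, which returns the set of these states. We take $t$ to be at least the size
of $G$. See~\cite{BBDKMS19} for values of $t$. Logarithms are binary.\medskip

\noindent
\emph{Zielonka trees.} Call $F\subseteq E$ \emph{good} if it is empty or its
$S$-colors satisfy $\varphi_S$, and \emph{bad} otherwise. An infinite play thus
satisfies $\alpha_S$ iff its set of recurring moves is good. The \emph{children}
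of $F$ are the maximal subsets of $F$ of the other kind. Every bad set has a
child, and
\begin{equation}
\text{a subset of $F$ that is contained in no child of $F$ is of the same kind as $F$.}
\tag{$*$}\label{eq:star}
\end{equation}
The \emph{Zielonka tree} $\ZT$~\cite{Zielonka98} arises from the root $E$ by
repeatedly taking children.

By maximality, a nonempty set in $\ZT$ contains every move whose $S$-colors are
among its own. So the color sets of nonempty sets shrink strictly along branches
and are incomparable between siblings. Hence a set has at most $2^d$ children and
a branch has at most $d+2$ sets. There are at most $d!$ branches, since the color
sets of different branches extend to different maximal chains in $2^S$. For a
parity objective, $\ZT$ is a single branch whose bad sets have distinct odd top
priorities.

\section{Recursive Structure of Obliging Games}\label{sec:rec}

\subsection{Subgames and Dominions}

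For $F\subseteq E$ and $X\subseteq V$, we write $F[X]$ for the set of moves in $F$
that end in $X$.

\begin{definition}[Subgames, dominions]
Let $F,T\subseteq E$. In the \emph{subgame} $(F,T)$, a play \emph{stops} as soon
as it takes a move from the \emph{target} $T$. A strategy $\sigma$ \emph{wins}
$(F,T)$ at $v$ if the $\sigma$-plays from $v$ use only moves from $F\cup T$, the
infinite ones satisfy $\alpha_S$, and each finite one extends to a $\sigma$-play
that stops or satisfies $\alpha_W$. We let $\Win(F,T)$ denote the set of nodes at
which such a strategy exists. A set $X\subseteq V$ is a \emph{dominion} for
$(F,T)$ if $X\subseteq\Win(F[X],T)$.
\end{definition}

Solving $G$ thus means computing $\Win(E,\emptyset)$.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item[(a)] If $T\subseteq T'$ and $F\subseteq F'\cup T'$, then
$\Win(F,T)\subseteq\Win(F',T')$.
\item[(b)] If $X\subseteq\Win(F,T)$, then $\Win(F,T\cup F[X])\subseteq\Win(F,T)$.
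\item[(c)] If $\sigma$ wins $(F,T)$ at $v$ and $\rho$ is a finite $\sigma$-play
from $v$ that has not stopped, then continuing with $\sigma$ after $\rho$ wins
$(F,T)$ at the last node of $\rho$. In particular, $\Win(F,T)$ is a dominion for
$(F,T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), keep the strategy; plays can only stop earlier. For (b), switch to a
strategy that wins $(F,T)$ once a move from $F[X]\setminus T$ is taken. This works
because both objectives ignore prefixes, which also gives (c).
\end{proof}

\subsection{Offers and Smaller Winning Strategies}

\begin{definition}[Offers]
Given $F$, $T$ and $X$, an \emph{offer} at $v$ is a play of the subgame $(F,T)$
from $v$ that uses only moves from $T\cup F[X]$, and that stops or satisfies
$\alpha_S\land\alpha_W$. The set $\Offer(F,T,X)$ consists of the nodes $v$ that
have an offer and, if $v\in V_\forall$, have all their moves in $T\cup F[X]$.
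\end{definition}

This set is monotone in $T$ and $X$. It can be computed in time $\bigO(t)$,
because $v$ has an offer iff, in the graph $(V,F[X])$, it is a non-empty state or
can reach the source of a move from $T$. The next lemma is the core of the
argument.

\begin{lemma}[Good sets]\label{lem:good}
Let $F$ be good, let $D_1,\ldots,D_r$ ($r\geq 0$) be its children, let
$X\subseteq V$, and put $T_i=T\cup(F\setminus D_i)[X]$.
\begin{enumerate}
\item[(i)] If $X$ is a dominion for $(F,T)$, then $X\subseteq\Offer(F,T,X)$, and
$X$ is a dominion for each $(D_i,T_i)$.
\item[(ii)] If $X\subseteq\Offer(F,T,X)$ and $X\subseteq\Win(D_i,T_i)$ for all
$i$, then $X\subseteq\Win(F,T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A strategy that wins $(F[X],T)$ at $v$ permits only moves from $T\cup F[X]$,
and it permits a play that stops or satisfies $\alpha_W$, and then also
$\alpha_S$. The second claim is Lemma~\ref{lem:basic}(a), as
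$F[X]\subseteq D_i[X]\cup T_i$.

(ii) Player $\exists$ plays in rounds, each consisting of phases $0,1,\ldots,r$.
\begin{itemize}
\item In phase $0$, pick an offer at the current node and follow it until
$\forall$ deviates.
\item In phase $i\geq 1$, follow a strategy that wins $(D_i,T_i)$ until a move
from $T_i$ is taken.
\end{itemize}
Until it stops, an offer from $X$ stays in $X\subseteq\Offer(F,T,X)$. So every
phase that ends does so with a move from $T\cup F[X]$. Hence the play stops or the
next phase again starts in $X$, and only moves from $F\cup T$ are used.

Consider an infinite play. If it stays in one phase forever, then it satisfies
$\alpha_S$ by the choice of the offer or strategy for that phase. Otherwise, for
each $i\geq1$, phase $i$ ends infinitely often with a move outside $D_i$. The
recurring moves then form a subset of $F$ that is contained in no child, and this
set is good by~\eqref{eq:star}.

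Consider a finite play. In a phase $i\geq 1$, it can be extended so that it
satisfies $\alpha_W$ or completes the phase. Repeating this, we satisfy
$\alpha_W$, stop, or arrive in phase $0$. There, following the offer stops the
play or satisfies $\alpha_W$.
\end{proof}

In Example~\ref{ex:og} with $\alpha_S=\mathsf{Inf}~\mathsf c$, the only child of
$E$ consists of the moves other than self-loops. At $v_1$, phase $0$ offers
$v_1v_2v_3^\omega$. If $\forall$ returns to $v_1$, then phase $1$ takes the
self-loop.

For bad sets, the usual argument needs no change.

\begin{lemma}[Bad sets]\label{lem:bad}
Let $F$ be bad, and let $X'\subsetneq X$ be dominions for $(F,T)$. Then for some
child $D$ of $F$ there is a nonempty dominion $Y\subseteq X\setminus X'$ for
$(D,T\cup F[X'])$. Moreover, $X'\cup Y$ is a dominion for $(F,T)$.
\end{lemma}
\begin{proof}
Put $R=X\setminus X'$ and $T'=T\cup F[X']$. By Lemma~\ref{lem:basic}(a), some
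strategy $\sigma$ wins $(F[R],T')$ at a node $v\in R$. Call a finite $\sigma$-play
from $v$ that has not stopped a \emph{history}.

Suppose that, for each child $D$, every history can be prolonged to a history by
moves that do not all lie in $D$. Doing so for all children in cyclic order yields
an infinite $\sigma$-play whose recurring moves form a subset of $F$ contained in
no child. By~\eqref{eq:star}, this play violates $\alpha_S$, a contradiction.

Hence there are a child $D$ and a history $\rho$ such that all histories extending
$\rho$ continue within $D$. Let $Y\subseteq R$ be the set of their last nodes,
including that of $\rho$. By Lemma~\ref{lem:basic}(c), we have
$Y\subseteq\Win(D[Y],T')$.

Finally, put $F'=F[X'\cup Y]$. Lemma~\ref{lem:basic}(a) gives
$X'\subseteq\Win(F',T)$ and $Y\subseteq\Win(F',T\cup F'[X'])$. So
$Y\subseteq\Win(F',T)$ by Lemma~\ref{lem:basic}(b).
\end{proof}

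The strategies built in this way are small if the offers are chosen with some
care. We prove the following in the appendix; it is not used for the runtime
bounds.

\begin{theorem}\label{thm:memory}
Wherever $\exists$ wins $G$ graciously, there is a graciously winning strategy
with memory at most $(2d+k)m$. Here, $m$ is the memory that $\exists$ needs, in
the worst case, to win standard games with the winning condition $\varphi_S$.
\end{theorem}

\section{Solving Obliging Games Efficiently}\label{sec:solve}

\subsection{Halving dominions}

Lemma~\ref{lem:bad} exhausts a dominion piece by piece, which can take $n$ steps
at each bad set. To save time, we single out the piece that crosses the middle.
What comes before it and what comes after it are each only half as large.

\begin{definition}[Decompositions]\label{def:dec}
Let $F$ be in $\ZT$, $T\subseteq E$ and $j\geq 0$, and let $D$ range over the
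children of $F$. A set $X\subseteq V$ is \emph{$j$-decomposable} for $(F,T)$ in
the following cases.
\begin{enumerate}
\item $j=0$ and $X=\emptyset$.
\item $j>0$, $F$ is good, and $X\subseteq\Offer(F,T,X)\cap\bigcap_D Y_D$, where
each $Y_D$ is $j$-decomposable for $(D,T\cup(F\setminus D)[X])$.
\item $j>0$, $F$ is bad, and $X\subseteq X'\cup Y\cup X''$ with $Y=\bigcup_D Y_D$,
where
\begin{itemize}
\item $X'$ is $(j-1)$-decomposable for $(F,T)$,
\item each $Y_D$ is $j$-decomposable for $(D,T\cup F[X'])$, and
\item $X''$ is $(j-1)$-decomposable for $(F,T\cup F[X'\cup Y])$.
\end{itemize}
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:dec}
Every $j$-decomposable set for $(F,T)$ is contained in $\Win(F,T)$. Every dominion
for $(F,T)$ with fewer than $2^j$ nodes is $j$-decomposable for $(F,T)$.
\end{lemma}
\begin{proof}
We use induction on $|F|+j$. Both claims are trivial for $j=0$. For good $F$, they
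follow from parts (ii) and (i) of Lemma~\ref{lem:good}, respectively. So let $j>0$
and let $F$ be bad.

For the first claim, $X'\subseteq\Win(F,T)$ by induction. Induction and
Lemma~\ref{lem:basic}(a),(b) then give $Y\subseteq\Win(F,T)$, and after that
$X''\subseteq\Win(F,T)$.

For the second claim, let $X$ be a dominion with $|X|<2^j$. Among the dominions
$X'\subseteq X$ for $(F,T)$ with $|X'|<2^{j-1}$, pick a maximal one; the empty set
is a candidate. If $X'=X$, let all other sets be empty. Otherwise, take $D$ and
$Y$ from Lemma~\ref{lem:bad}, put $Y_D=Y$, and use $\emptyset$ for the other
children. By maximality, $|X'\cup Y|\geq 2^{j-1}$. Hence
$X''=X\setminus(X'\cup Y)$ has fewer than $2^{j-1}$ nodes, and it is a dominion
for $(F,T\cup F[X'\cup Y])$ by Lemma~\ref{lem:basic}(a). In either case, the
induction hypothesis applies to all chosen sets.
\end{proof}

\subsection{Faster solution of obliging games}

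It remains to compute a largest decomposition and to count the steps.

\begin{theorem}\label{thm:main}
Emerson-Lei obliging games with $n$ nodes and $d$ strong colors can be solved in
time $\bigO(8^d d!\,n^3dt)$, and hence in time $\bigO((d!n)^5d!dt)$. If $\alpha_S$
is a parity objective, then they can be solved in time $\bigO(n^{\log(2d+1)}dt)$.
\end{theorem}
\begin{proof}
Put $\ell=\lfloor\log n\rfloor$. By Lemmas~\ref{lem:basic}(c) and~\ref{lem:dec},
$\Win(E,\emptyset)$ is the largest $(\ell+1)$-decomposable set for
$(E,\emptyset)$.

\emph{The algorithm.} Unfold Definition~\ref{def:dec}, starting from $F=E$ and
$j=\ell+1$. This gives a tree whose shape and labels $(F,j)$ do not depend on the
sets of nodes that are chosen. Drop the vertices with $j=0$, whose sets are
$\emptyset$. Give each remaining vertex $s$ two unknowns, its set
$X_s\subseteq V$ and its target $T_s\subseteq E$. The equation for $X_s$ is the
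inclusion from case 2 or 3, read as an equality. The equation for $T_s$ sets it to
the target that the parent of $s$ prescribes, or to $\emptyset$ at the root.

All right-hand sides are monotone. By the Knaster-Tarski theorem, there is a
greatest solution, and it lies above every assignment that satisfies the equations
with $\subseteq$ in place of $=$. This solution is thus a decomposition that lies
above all decompositions, so its root set is $\Win(E,\emptyset)$. To compute it,
start with $X_s=V$ and $T_s=E$ for all $s$. Evaluate each equation once, and again
whenever an unknown on its right-hand side has changed. The unknowns only shrink.

\emph{The cost.} Let $b\geq1$ bound the number of children of a set in $\ZT$, let
$h$ be the largest number of bad sets on a branch, and let $c$ be the number of
distinct sets $\gamma_S(e)$. Each $X_s$ changes at most $n$ times. Each $T_s$
changes at most $nc$ times, since it never separates two moves with the same end
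node and the same $S$-colors. A right-hand side mentions at most one target and
$\bigO(b)$ sets of nodes. So it is evaluated $\bigO(n(b+c))$ times, each time at
cost $\bigO(bt)$.

A vertex $s$ is determined by its position in $\ZT$ together with one binary word
for each bad set on the way there, which records the descents to $X'$ or $X''$
made at that set. These at most $h$ words have total length at most $\ell$. Hence
there are at most $|\ZT|\,2^\ell\binom{\ell+h}{h}$ vertices, and the total time is
\begin{equation}\label{eq:time}
\bigO\Big(|\ZT|\cdot 2^\ell\tbinom{\ell+h}{h}\cdot n(b+c)bt\Big).
\end{equation}

In general, $|\ZT|\leq(d+2)d!$ and $b,c\leq 2^d$, while
$2^\ell\binom{\ell+h}{h}\leq 2^{2\ell+h}\leq 2^{d+1}n^2$. This gives
$\bigO(8^dd!\,n^3dt)$, which also covers building $\ZT$ by trying all color sets.
As $8^d\in\bigO(d!)$, the bound $\bigO((d!n)^5d!dt)$ follows.

For a parity objective, $\ZT$ is built in time $\bigO(dt)$, and we have $b=1$,
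$c\leq d$, $|\ZT|\leq 2h+1$, $h\leq d/2$ and $h\leq|E|\leq n^2$. If $h=0$, there
is only one vertex, and the time is $\bigO(ndt)$. For $h\geq 1$ we claim that
\[
(2h+1)\tbinom{\ell+h}{h}\in\bigO\big((h+\tfrac14)^\ell\big).
\]
For $h<8$, the left side is polynomial in $\ell$. For $h\geq 8$, every factor of
$\binom{\ell+h}{h}=\prod_{i=1}^{\ell}(1+h/i)$ is at most $2h$, and those with
$i\geq 8$ are at most $h/4$. So the product is at most $8^7(h/4)^\ell$, while
$2h+1\leq 3n^2<12\cdot4^\ell$. This proves the claim. Since $n<2^{\ell+1}$, the
bound~\eqref{eq:time} becomes $\bigO((4h+1)^\ell dt)$, and
$(4h+1)^\ell\leq(2d+1)^{\log n}=n^{\log(2d+1)}$.
\end{proof}

Hausmann and Piterman phrase their theorem for the certificate game of $G$ and
then transfer it to $G$. The two games have the same winner at every node of $G$
(Proposition~\ref{prop:cert} in the appendix), so Theorem~\ref{thm:main} covers
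both formulations. Table~\ref{tab:cmp} compares the bounds.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & bound in~\cite{HP24} & bound here\\
\hline\hline
time, $\alpha_S$ Emerson-Lei & $\bigO((d!)^6n^5dt)$ & $\bigO(8^dd!\,n^3dt)$\\
\hline
time, $\alpha_S$ parity & $\bigO(n^{\log(2d+1)}dt)$ & $\bigO(n^{\log(2d+1)}dt)$\\
\hline
strategy size & $n(2d+k)m$ & $(2d+k)m$\\
\hline
\end{tabular}
\caption{Upper bounds for obliging games with an Emerson-Lei weak objective.}
\label{tab:cmp}
\end{table}

\section{Conclusion}

An obliging game can be solved by the recursion for its strong objective, with one
extra test at each good set of the Zielonka tree. The test asks for a play that
satisfies both objectives or reaches the current target, and player $\exists$
needs to offer such a play only once per round. This gives the runtime bounds
of~\cite{HP24} by an elementary argument, as well as the two improvements that are
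anticipated there: strategy sizes without the factor $n$, and a fixpoint
computation over the original arena without later-appearance records. We have not
tried to optimize the factor $8^d$.

\section{Appendix}

\noindent\textbf{Proof of Theorem~\ref{thm:memory} (Strategy sizes):}
\begin{proof}
For $F$ in $\ZT$, let $m(F)$ be $1$ at leaves, the sum over the children at the
other good sets, and the maximum over the children at bad sets. For any Muller
condition, the number obtained in this way at the root of its Zielonka tree is
exactly the memory that $\exists$ needs in the worst case (\cite{DJW97};
see~\cite{CCL22} for colors on moves). Apply this to the Muller condition over the
alphabet $E$ that consists of the nonempty good sets. Its tree is $\ZT$ without
the leaves $\emptyset$, which do not affect $m(E)$. Relabelling each letter $e$ by
$\gamma_S(e)$ turns games with this condition into games with the condition
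$\varphi_S$. Hence $m(E)\leq m$.

Let $g(F)$ be the largest number of good sets on a branch that starts at $F$. Put
\[
\kappa=d+k-1,\qquad B(F)=(g(F)+\kappa)\,m(F).
\]
Kinds alternate along branches, so $g(E)\leq\lceil d/2\rceil+1\leq d+1$ and
$B(E)\leq(2d+k)m$.

We describe a strategy by finitely many \emph{configurations} at each node. A
configuration permits one move at a node of $\exists$ and all moves at a node of
$\forall$, and it names a next configuration for each permitted move that does not
stop the play. The update function sees the move, so the configurations can be
numbered separately at each node. The memory is therefore the largest number of
configurations at one node. A node is \emph{served} if from one of its
configurations the strategy permits an infinite play that satisfies $\alpha_W$.
The theorem is the case $X=\Win(E,\emptyset)$ of the following claim, which we
prove by induction along $\ZT$.

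\begin{quote}
For every dominion $X$ for $(F,T)$, some strategy with configurations at exactly
the nodes of $X$ wins $(F,T)$ from all its configurations. It has at most $B(F)$
configurations at each node, and at most $B(F)-\kappa$ at each node that is not
served.
\end{quote}

Let $F$ be bad. Repeated use of Lemma~\ref{lem:bad} partitions $X$ into sets
$Y_1,\ldots,Y_p$, where $Y_i$ is a dominion for
$(D_i,T\cup F[Y_1\cup\dots\cup Y_{i-1}])$ for some child $D_i$. Use the inductive
strategy on each $Y_i$, and restart in any configuration when an earlier part is
entered. A play has fewer than $p$ restarts, so this strategy wins. Served nodes
remain served, and $B(D_i)\leq B(F)$.

Let $F$ be good, with children $D_1,\ldots,D_r$. Lemma~\ref{lem:good}(i) and
induction give strategies $\sigma_1,\ldots,\sigma_r$ for phases $1,\ldots,r$ of
the proof of Lemma~\ref{lem:good}(ii). Let $U$ be the set of nodes served by
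$\sigma_1$, with $U=\emptyset$ if $r=0$. Together, these strategies have at most
$B(F)-1$ configurations at each node, and at most $B(F)-1-\kappa$ outside $U$. For
$r\geq 1$, this holds because $\sum_iB(D_i)\leq(g(F)-1+\kappa)\,m(F)$. For $r=0$,
it holds because $B(F)=1+\kappa$.

Call a nonempty, strongly connected set of moves from $F[X]\setminus T$ a
\emph{loop} if its colors satisfy $\varphi_S\land\varphi_W$. Fix a maximal family
of node-disjoint loops that avoid $U$. The recurring moves of an infinite offer
form a loop, which by maximality meets $U$ or a loop of the family. So from each
node of $X$, some path within $T\cup F[X]$ stops, reaches $U$, or reaches a loop
of the family. We implement phase $0$ as follows.
\begin{itemize}
\item Outside $U$ and the chosen loops, a single configuration proposes the first
move of a shortest such path.
\item In a chosen loop, fix moves $e_1,\ldots,e_{d+k}$, with repetitions allowed,
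that together carry all colors of the loop. Configuration $i$ proposes to reach
and take $e_i$ by a shortest path in the loop, after which $i$ advances
cyclically. This takes $\kappa+1$ configurations per node.
\item At a node of $U$, phase $1$ starts at once, in a configuration of $\sigma_1$
that serves the node.
\end{itemize}
Player $\exists$ follows the proposals, and the next phase starts if $\forall$
declines one. If all proposals are followed, then the play stops, or stays in a
loop and satisfies both objectives, or reaches $U$, where it can be continued so
that it satisfies $\alpha_W$. The proof of Lemma~\ref{lem:good}(ii) therefore
shows that the strategy wins from every configuration. Nodes in $U$ or on a chosen
loop are served and have at most $B(F)$ configurations. All other nodes have at
most $B(F)-\kappa$.
\end{proof}

\noindent\textbf{Witness games and certificate games:}\smallskip

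This part serves only to match our statements with those of~\cite{HP24}, and it
condenses the argument given there. Let $\mathcal P$ be a set of infinite plays
that satisfy both objectives. In the game $G_{\mathcal P}$, player $\exists$ picks
a play from $\mathcal P$ that starts at the current node, and loses if there is
none. Player $\forall$ either accepts this play and loses, or \emph{cuts} it after
a prefix that ends in $V_\forall$ and appends a move. The game then continues from
the node reached. If there are infinitely many cuts, then $\exists$ wins iff the
concatenation of the pieces satisfies $\alpha_S$.

Up to bookkeeping, the witness game of~\cite{HP24} is $G_{\mathcal P}$ for the set
of all plays that satisfy both objectives, and the certificate game is
$G_{\mathcal P}$ for the lassos $wu^\omega$ of bounded size among them. The
definition in~\cite{HP24} bounds $w$ by $nd$ and lists the cuts along one
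traversal of the lasso. We read it with the bound $n(d+1)$ and with cuts anywhere
on $wu^\omega$. This is what the correctness argument there uses, as the set of
colors seen so far takes up to $d+1$ values and $\forall$ may deviate in any
traversal.

\begin{proposition}\label{prop:cert}
Suppose that $\mathcal P$ contains all lassos $wu^\omega$ with $|w|\leq n(d+1)$
and $|u|\leq n(d+k+1)$ that satisfy both objectives. Then $\exists$ wins
$G_{\mathcal P}$ at $v$ iff $\exists$ wins $G$ graciously at $v$.
\end{proposition}
\begin{proof}
Given a winning strategy in $G_{\mathcal P}$, follow the chosen plays in $G$ and
treat every deviation as a cut. Each resulting play eventually follows one chosen
play or has infinitely many cuts, so it satisfies $\alpha_S$. Each finite play can
be continued along the play chosen last, which satisfies $\alpha_W$.

Conversely, let $\sigma$ be graciously winning at $v$. Player $\exists$ maintains
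a $\sigma$-play $\rho$ from $v$ to the current node, and takes a continuation
$\pi$ of $\rho$ that obeys $\sigma$ and satisfies both objectives. Take a prefix
of $\pi$ that shows all $S$-colors of $\pi$ and after which only recurring moves
occur. Delete from it, one by one, all cycles that do not enlarge the set of
$S$-colors seen so far. At most $n(d+1)$ nodes remain. Append a closed walk of at
most $n(d+k+1)$ recurring moves that shows all colors of recurring moves, and
repeat this walk forever. The resulting lasso is in $\mathcal P$, and $\exists$
picks it.

Each prefix of the lasso has the same last node and the same $S$-colors as some
prefix of $\pi$. At a cut, $\exists$ extends $\rho$ by that prefix of $\pi$ and by
the move of $\forall$. Then $\rho$ remains a $\sigma$-play, and between
consecutive cuts it shows the same $S$-colors as the actual play. If there are
infinitely many cuts, the actual play therefore satisfies $\alpha_S$.
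\end{proof}

\end{document}
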